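# A short proof of Asanov's theorem on Finsleroid spaces of Landsberg and Berwald type

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006 Asanov determined which Finsleroid–Finsler spaces are Landsberg and which are Berwald. We give a short, complete proof that uses only textbook identities. It does not compute the inverse metric, the Finsler Christoffel symbols or the full Cartan tensor. Necessity follows by differentiating the axis 1-form along a geodesic, and sufficiency follows from Euler's theorem on homogeneous functions. The argument allows a variable charge and works in every signature.

## 1. The theorem

Let $(M,a)$ be a connected Riemannian manifold of dimension $N\ge3$. Write $a=\langle\cdot,\cdot\rangle$ and let $\nabla$ be its Levi-Civita connection. Let $e$ be a unit vector field (the *axis*), put $\beta=\langle e,\cdot\rangle$, and let $g:M\to(-2,2)$ be a function (the *charge*). The data are of class $C^3$, as in [A1]. For $y\in T_xM$ put

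$$b=\beta(y),\qquad v=y-be,\qquad q=|v|,\qquad B=b^2+gbq+q^2 .$$

Asanov's Finsleroid metric $K$ is defined by

$$K^2=\rho B,\qquad \rho=\exp\Big(\frac gh\arctan\frac{2b+gq}{2hq}\Big),\qquad h=\sqrt{1-g^2/4}. \tag{1}$$

This form is taken from [V]. The arctangent equals the function $\Phi$ of [A1, (2.16)–(2.17)], since the two agree at $b=0$ and both have $b$-derivative $hq/B$. For $g\neq0$ the metric is singular along the axis, so, as in [A1], we work on the set $q>0$.

**Theorem A** (Asanov). *The following are equivalent.*

1. *$K$ is Landsberg.*
2. *$K$ is weakly Landsberg.*
3. *$g$ is constant, and either $g=0$ or there is a function $k$ on $M$ with*
$$\nabla_Xe=k\,\big(X-\beta(X)e\big)\quad\text{for all }X. \tag{L}$$

*Moreover, $K$ is Berwald if and only if $g$ is constant and either $g=0$ or $\nabla e=0$.*

This is Theorems 2 and 3 of [A1], together with the statement made there about the weak condition. In indices, (L) reads $\nabla_ib_j=k(a_{ij}-b_ib_j)$. It implies that $\beta$ is closed, which [A1] lists as a separate condition. The Riemannian case $g=0$ is tacitly excluded from the statements in [A1].

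### Previous proofs

In [A1], sufficiency is left to "direct (two-night-long!) computations". Necessity rests on a formula for the mean Landsberg tensor whose "rather lengthy" derivation is not printed.

Asanov gave a better proof of sufficiency in [A2]. He obtains the spray from the generating function of the metric, or from a full expansion of the Finsler Christoffel symbols, and then differentiates it three times in components. The shortest earlier route I know combines this with the necessity argument of [A1].

Shen [S] classified the almost regular Landsberg $(\alpha,\beta)$-metrics, which covers the case of constant charge. His proof uses a general formula for the Landsberg tensor computed with Maple (see the account in [FHL]). Elgendi [E] verifies families of such examples in adapted coordinates. Vincze [V] reinterprets (L) through semi-symmetric connections, quoting Asanov's theorem to do so. The geometric methods of [FHL] and [XM] prove a different kind of result, namely that certain regular Landsberg metrics are Berwald.

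### What is new

The contribution is the proof in §3, which replaces each long computation by a short argument.

- Two logarithmic differentials diagonalize the fundamental tensor. The mean Cartan covector $A$ and its length can then be read off.
- For necessity we differentiate $\beta$, which does not depend on $y$, instead of $A$. This needs only the axial component of the spray, and one differentiation of the momentum gives it.
- For sufficiency we note that the non-Riemannian part of the spray is a multiple of the gradient of $q^3$. The Landsberg condition is then Euler's identity, and no third derivative has to be computed.

The formulas in Lemma 1, other than the diagonal form (5), and the spray in Lemma 2 appear in [A1] and [A2]. We derive them from scratch. Two ideas are also Asanov's: using $|A|$ to show that $g$ is constant, and the linear algebra that ends the necessity proof. The diagonalizing pair is the classical Berwald coframe of the plane spanned by $e$ and $y$.

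Section 4 is not needed for Theorem A. It shows that the same argument gives Theorems 1 and 4 of [A1], and the indefinite case, whose proof is omitted there.

## 2. Textbook facts

The symbols $d$ and $D$ denote derivatives **in $y$, with $x$ fixed**. Put $E=K^2/2$. The fundamental tensor is $\mathbf g=D^2E$, and the Cartan tensor is $A_{ijl}=\frac K2\,\partial\mathbf g_{ij}/\partial y^l$. By Jacobi's formula, its trace is the covector

$$A=\tfrac K2\,d\log|\det\mathbf g| .$$

Geodesics are the solutions of the Euler–Lagrange equations of $E$, written $\ddot x^i+2G^i(x,\dot x)=0$. Write $G^i=\frac12\Gamma^i_{jl}y^jy^l+Q^i$, where $\Gamma^i_{jl}$ are the Christoffel symbols of $a$. Then the velocity $y$ of a geodesic satisfies $\nabla_ty=-2Q$, and $D^3G=D^3Q$.

A prime denotes the Finsler covariant derivative along geodesics, $T'=T_{|s}y^s$. (Asanov's dot is the prime divided by $K$.) It obeys the Leibniz rule. On functions it is $d/dt$, and on covectors it is $\xi_i'=d\xi_i/dt-\xi_m\,\partial G^m/\partial y^i$. In particular,

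$$\beta'(X)=(\nabla_y\beta)(X)-D_X\big(\beta(Q)\big). \tag{2}$$

The metric is *Berwald* if $A_{ijl|s}=0$, *Landsberg* if $A_{ijl}'=0$, and *weakly Landsberg* if $A'=0$. Each condition implies the next.

We use three standard facts [BCS, Chapters 2–3, formula (3.8.5), and §10.2]. They are local in $(x,y)$ and hold wherever $\mathbf g$ is nondegenerate.

- **(F1)** $K'=0$, $(dE)'=0$ and $\mathbf g'=0$.
- **(F2)** $K$ is Landsberg if and only if $dE(D^3G)=0$, that is, $E_{y^i}\,\partial^3G^i/\partial y^j\partial y^l\partial y^m=0$.
- **(F3)** $K$ is Berwald if and only if $D^3G=0$.

## 3. Proof of Theorem A

### The fundamental tensor

Define two covectors

$$\lambda=\frac{(b+gq)\,db+q\,dq}{B},\qquad \mu=\frac{q\,db-b\,dq}{B}.$$

Solving for $db=\beta$ and $dq$ gives

$$db=b\lambda+q\mu,\qquad dq=q\lambda-(b+gq)\mu. \tag{3}$$

The arctangent in (1) has differential $h\mu$, and $dB/B=2\lambda-g\mu$. Hence

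$$d\rho/\rho=g\mu,\qquad dK/K=\lambda. \tag{4}$$

Since $q\,dq=\langle v,\cdot\rangle$, it follows that

$$dE=\rho(b+gq)\,db+\rho q\,dq=\langle p,\cdot\rangle,\qquad\text{where } p=\rho\,(y+gqe).$$

Let $W=\{e,y\}^\perp$, which is the common kernel of $\lambda$ and $\mu$. Let $\eta(X,Y)$ be the inner product of the orthogonal projections of $X$ and $Y$ to $W$. Then $a=(db)^2+(dq)^2+\eta$ and $qD^2q=\eta$.

**Lemma 1.** *We have*

$$\mathbf g=K^2(\lambda^2+\mu^2)+\rho\,\eta. \tag{5}$$

*Consequently $A=\frac12NgK\mu$ and $|A|^2_{\mathbf g}=N^2g^2/4$.*

*Proof.* By (3) and (4),

$$d(\rho q)=\rho\,(q\lambda-b\mu),\qquad d\big(\rho(b+gq)\big)=\rho\,\big((b+gq)\lambda+q\mu\big).$$

Differentiating $dE$ therefore gives

$$\mathbf g=\rho\Big[\lambda\otimes\big((b+gq)\,db+q\,dq\big)+\mu\otimes(q\,db-b\,dq)+\eta\Big]=\rho\,\big[B\lambda^2+B\mu^2+\eta\big],$$

which is (5). By (3), $db\wedge dq=-B\,\lambda\wedge\mu$, so the last bracket has the same determinant as $a$. Thus $\det\mathbf g=\rho^N\det a$, and (4) gives $A=\frac12NgK\mu$. Finally, $K\mu$ is a unit covector by (5). ∎

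### The geodesic equation

Put $SX=\nabla_Xe$, and let $S^*$ be its adjoint for $a$. Since $e$ has unit length, $S$ takes values in $e^\perp$.

**Lemma 2.** *If $g$ is constant, the velocity of every geodesic satisfies*

$$-2Q=\nabla_ty=gq\,(S^*-S)y-\frac{g\,b'}{q}\,v. \tag{6}$$

*In particular,*

$$\beta(Q)=-\tfrac12gq\,\langle Se,y\rangle,\qquad b'=\langle Sy+gq\,Se,\;y\rangle. \tag{7}$$

*Proof.* As $g$ is constant, $\rho$ and $K$ are functions of $(b,q)$ alone. So the formulas for their differentials apply to any variation of $(b,q)$.

Choose coordinates in which $\Gamma^i_{jl}$ vanishes at the given point. Move $x$ in a direction $X$, keeping the components of $y$ fixed. Then $b^2+q^2=|y|^2$ is stationary, so

$$\partial_XE=\rho gq\,\partial_Xb=\rho gq\,\langle SX,y\rangle .$$

The Euler–Lagrange equation is therefore $\nabla_tp=\rho gq\,S^*y$.

Along a geodesic $K$ is constant, so $\lambda$ vanishes on $(b',q')$. By (3), $\mu$ takes the value $b'/q$. Hence $q'=-(b+gq)b'/q$ and $\rho'/\rho=gb'/q$. Differentiating $p=\rho(y+gqe)$ now gives

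$$gq\,S^*y=\rho^{-1}\nabla_tp=\nabla_ty+gq\,Sy+gq'e+\frac{gb'}q\big(v+(b+gq)e\big).$$

The two multiples of $e$ cancel, which proves (6). Taking the inner product of (6) with $e$ gives $\beta(Q)$. Then $b'=\langle Sy,y\rangle-2\beta(Q)$ gives $b'$. ∎

### Necessity: 1 ⇒ 2 ⇒ 3

The first implication follows by taking a trace. Now suppose that $A'=0$. By (F1) and Lemma 1, $g^2$ is constant along geodesics. Geodesics leave each point in every direction off the axis, so $g^2$ is constant on $M$. By continuity, so is $g$.

Assume $g\neq0$. Then $\mu=2A/(NgK)$ and $\lambda=dE/K^2$ satisfy $\mu'=\lambda'=0$. Differentiating $\beta=b\lambda+q\mu$ gives $\beta'=b'\lambda+q'\mu$, so **$\beta'$ vanishes on $W$**.

On the other hand, $D_wq=0$ for $w\in W$. So (2) and (7) give

$$\beta'(w)=\langle Sy,w\rangle+\tfrac12gq\,\langle Se,w\rangle=\langle Sv,w\rangle+\big(b+\tfrac12gq\big)\langle Se,w\rangle. \tag{8}$$

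Fix $v$ and vary $b$. This changes neither $q$ nor $W$, so $\langle Sv,w\rangle=\langle Se,w\rangle=0$ for all $w\in W$. As $S$ takes values in $e^\perp$, both $Sv$ and $Se$ are multiples of $v$, for every nonzero $v\in e^\perp$.

Since $\dim e^\perp\ge2$, it follows that $Se=0$. Every nonzero vector of $e^\perp$ is an eigenvector of $S$, so $S$ acts on $e^\perp$ as a scalar $k(x)$. This is (L).

### Sufficiency: 3 ⇒ 1

If $g=0$, the metric is Riemannian. Otherwise (L) gives $S^*=S$, $Se=0$ and $Sy=kv$. By Lemma 2, $b'=kq^2$ and

$$Q=\tfrac12gk\,qv .$$

The vector $qv$ is the $a$-gradient of the function $f(y)=q^3/3$. Hence, for every vector $U$,

$$\langle D^3G,U\rangle=\tfrac12gk\;D^4f(\cdot,\cdot,\cdot,U). \tag{9}$$

The tensor $D^3f$ is homogeneous of degree zero and invariant under translation along $e$. So its derivatives in the directions $y$ and $e$ vanish. As $p$ is a combination of $y$ and $e$, we get $dE(D^3G)=\langle D^3G,p\rangle=0$. By (F2), $K$ is Landsberg.

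### The Berwald case

Riemannian metrics are Berwald, and Berwald metrics are Landsberg. So we may assume that $g$ is a nonzero constant and that (L) holds.

Since $N\ge3$, there is a unit vector $w\in W$. From $f(y+tw)=\frac13(q^2+t^2)^{3/2}$ we get

$$D^4f(w,w,w,w)=3/q\ne0. \tag{10}$$

By (9) and (F3), $K$ is Berwald exactly when $k\equiv0$, that is, when $\nabla e=0$. This completes the proof of Theorem A. ∎

## 4. Complements

### 4.1 Asanov's explicit formulas

By (5), Asanov's "lengthened angular metric" is $\mathcal H=\rho\eta$.

**The mean Landsberg tensor.** Let $g$ be constant and $e$ arbitrary. The covectors $K\lambda$ and $K\mu$ are $\mathbf g$-orthonormal, and $\lambda'=0$. So $\mu'$ is $\mathbf g$-orthogonal to both. By (5), this means that $\mu'$ vanishes on $e$ and $y$. On $W$ we have $q\mu'=\beta'$, and formula (8) used only the constancy of $g$. Therefore

$$\frac{A'}K=\frac{Ng}{2q}\;\eta\big(Sy+\tfrac12gq\,Se,\ \cdot\,\big).$$

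This is Theorem 1 of [A1].

**The $hv$-curvature.** Let $g$ be constant and assume (L). The symmetric tensor $D^4f$ vanishes on $e$ and $y$, so polarizing (10) gives

$$q\,(D^4f)_{ijmn}=\eta_{ij}\eta_{mn}+\eta_{im}\eta_{jn}+\eta_{in}\eta_{jm}.$$

Write lower indices on $G^r$ for $y$-derivatives. On a Landsberg space the Chern connection coefficients are $G^r_{in}$ [BCS, §3.8]. Differentiating $\mathbf g_{ij|n}=0$ with respect to $y^m$ then gives

$$2A_{ijm|n}=K\big(\mathbf g_{rj}G^r_{imn}+\mathbf g_{ir}G^r_{jmn}\big).$$

By (9), $D^3G$ takes values in $W$, and $\mathbf g(w,\cdot)=\rho\langle w,\cdot\rangle$ for $w\in W$. Hence

$$A_{ijm|n}=\frac{gkB}{2qK}\big(\mathcal H_{ij}\mathcal H_{mn}+\mathcal H_{im}\mathcal H_{jn}+\mathcal H_{in}\mathcal H_{jm}\big),\qquad A_{m|n}=\frac{NgkB}{2qK}\,\mathcal H_{mn}.$$

This is Theorem 4 of [A1]. Together with Theorem A, it shows that $A_{m|n}=0$ already forces $K$ to be Berwald.

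### 4.2 Any signature and any open cone

Let $a$ be pseudo-Riemannian, with $\langle e,e\rangle=1$. Let $g$ be any real function, and fix $\varepsilon=\pm1$. Let $\Omega\subset TM$ be an open conic set that meets every tangent space and on which

$$q^2:=\varepsilon\langle v,v\rangle>0,\qquad B:=b^2+gbq+\varepsilon q^2\ne0 .$$

Let $K>0$ be a smooth function of $(g,b,q)$ that satisfies, on $\Omega$,

$$\frac{dK}K=\lambda:=\frac{(b+gq)\,db+\varepsilon q\,dq}{B}. \tag{11}$$

Since $\lambda(y)=1$, such a $K$ is homogeneous of degree one.

This includes Asanov's relativistic metric [A1, §6]:

$$|b+g_-q|^{\,g_+/(g_+-g_-)}\;|b+g_+q|^{-g_-/(g_+-g_-)},\qquad g_+g_-=-1 .$$

Its logarithmic differential is (11) with $\varepsilon=-1$ and $g=g_++g_-$, which is the negative of his charge.

**Theorem B.** *Theorem A holds for $K$ on $\Omega$.*

*Proof.* Put $\rho=K^2/B$ and keep the definitions of $\mu$, $p$, $W$ and $\eta$. The space $W$ is nondegenerate, of dimension $N-2$. Formula (4), the formula for $dq$ in (3), and $dE=\langle p,\cdot\rangle$ are unchanged. The sign enters as follows:

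$$db=b\lambda+\varepsilon q\mu,\qquad a=(db)^2+\varepsilon(dq)^2+\eta,\qquad \varepsilon qD^2q=\eta .$$

The proof of Lemma 1 then gives

$$\mathbf g=K^2(\lambda^2+\varepsilon\mu^2)+\rho\eta,\qquad A=\tfrac12NgK\mu,\qquad |A|^2_{\mathbf g}=\varepsilon N^2g^2/4 .$$

In particular $\mathbf g$ is nondegenerate. In Lemma 2, $\mu$ takes the value $\varepsilon b'/q$, so the last term of (6) is multiplied by $\varepsilon$. Formulas (7) and (8) are unchanged.

In the necessity proof, $b$ now ranges over an interval and $v$ over a nonempty open subset of $e^\perp$. This is enough. Such a set contains two independent vectors, and a linear operator with a nonempty open set of eigenvectors is scalar.

In the sufficiency proof, $b'=\varepsilon kq^2$, so again $Q=\frac12gk\,qv$. Formula (9) holds with $f=\varepsilon q^3/3$. Finally, (10) becomes $D^4f(w,w,w,w)=3\varepsilon\langle w,w\rangle^2/q$, which is nonzero for any non-null $w\in W$. ∎
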